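\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sK}{\mathcal K}
\newcommand{\raag}{\mathit{RA}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[On nested commutators in a graph product]{On nested commutators in right-angled Artin groups and graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F12, 20F36}

\keywords{Right-angled Artin group, graph product, commutator subgroup, Cartesian subgroup}

\begin{abstract}
We give a short algebraic proof of the theorem of Panov and Veryovkin that certain nested commutators minimally generate the commutator subgroup of a right-angled Artin group. The proof works directly for the Cartesian subgroup of any graph product. Generation follows from a comparison of cosets, and minimality from a computation with $2\times2$ matrices.
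\end{abstract}

\maketitle

\section{Introduction}
A graph on the vertices $1,\ldots,m$ determines a \emph{right-angled Artin group}: there is one generator for each vertex, and the generators at the two ends of each edge are required to commute. Placing an arbitrary group $G_k$ at the vertex $k$, in place of an infinite cyclic group, one obtains a \emph{graph product}. It maps onto $G_1\times\cdots\times G_m$, and the kernel of this map is called the \emph{Cartesian subgroup}. For right-angled Artin and Coxeter groups this kernel is the commutator subgroup.

Panov and Veryovkin found a minimal generating set of nested commutators for the Cartesian subgroup. They treated right-angled Coxeter groups in~\cite{pa-ve16}, following a result of~\cite{g-p-t-w16} on loop homology, and then right-angled Artin groups and general graph products in~\cite[Theorems~4.1 and~5.2(b)]{pa-ve19}. The proof in~\cite{pa-ve19} starts with free groups, where loops in a cubical grid are rewritten by means of an eight-factor commutator identity. The same identity is then used to discard redundant commutators along paths in the graph. Minimality is deduced from the stable splitting of polyhedral products~\cite{b-b-c-g10}, applied to an exhaustion by finite complexes. For graph products, the finite, countable and uncountable cases are considered in turn.

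Vylegzhanin~\cite{vyle24}, developing an approach of Li Cai, later obtained small presentations of Cartesian subgroups on a different set of generators. These generators are easier to manipulate than nested commutators, but the proofs again use the fundamental groups and the homology of polyhedral products. An analogue of the theorem for connected Hopf algebras is proved by homological methods in~\cite[Corollary~5.14]{cai23}.

In this paper we prove the theorem for the original nested commutators and arbitrary vertex groups, using only the definition of a graph product. Let $S$ be the subgroup generated by these commutators, and multiply elements $x_k\in G_k$, one for each $k$, in some order. By induction, the left coset of $S$ containing the product depends only on which factor comes first. The edges of the graph and the chosen commutators together show that it does not depend on this either, and it follows at once that $S$ is the whole kernel. For minimality, we write down for each commutator a homomorphism to $\Z$ that is nonzero on it and vanishes on all the others. No topology, normal forms, rearrangement of nested commutators or counting of ranks is involved.

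Several ingredients have earlier sources. Passing from a vertex to its neighbour inside a connected component is an idea of~\cite{g-p-t-w16,pa-ve16}. Our version of this step is a coset form of the edge relation in~\cite[\S4.2]{vyle24}, which is the closest precedent for the first half of the proof. Following a coset letter by letter is the principle behind Schreier's lemma. The matrices in the second half are of the type introduced by Magnus~\cite{magn39}, and their corner entry is a derivation in the sense of Fox~\cite{fox53}. For related work on the metabelian quotients of right-angled Artin groups, see~\cite{gu-ti09,po-ti21}.

Section~\ref{secprelim} fixes the notation. Section~\ref{secgp} contains the theorem for graph products and its complete proof. We specialise it to right-angled Artin groups in Section~\ref{secart}, and in Section~\ref{secfree} we recover the basis for the commutator subgroup of a free group given in~\cite[Theorem~3.1]{pa-ve19}.

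\section{Preliminaries}\label{secprelim}
Throughout, $\sK$ is a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$, and $\sK_J=\{I\in\sK\colon I\subset J\}$ is its full subcomplex on $J\subset[m]$. Only the vertices and edges of $\sK$ will matter. For elements of a group we write
\[
  (g,h)=g^{-1}h^{-1}gh,\qquad h^g=g^{-1}hg.
\]

\begin{definition}
Let $G_1,\ldots,G_m$ be any groups. Their \emph{graph product} $G$ over $\sK$ is the quotient of the free product $G_1\star\cdots\star G_m$ by the relations $(a,b)=1$, where $a\in G_k$, $b\in G_l$ and $\{k,l\}$ is an edge of~$\sK$. The \emph{Cartesian subgroup} $N$ is the kernel of the natural homomorphism
\[
  \pi\colon G\to A=G_1\times\cdots\times G_m.
\]
\end{definition}

We regard each $G_k$ as a subgroup of~$G$. The \emph{support} of $x=(x_1,\ldots,x_m)\in A$ is the set $\supp x=\{k\colon x_k\ne1\}$. For $J\subset[m]$ we put
\[
  A_J=\{x\in A\colon\supp x\subset J\},\qquad
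  N_J=N\cap\langle G_k\colon k\in J\rangle.
\]

\begin{definition}
Let $x\in A\setminus\{1\}$, $J=\supp x$ and $j=\max J$. A pair $(x,i)$ is \emph{admissible} if $i$ is the least vertex of a connected component of $\sK_J$, and this component does not contain~$j$. To such a pair we assign the \emph{nested commutator}
\begin{equation}\label{nested}
  c(x,i)=(x_{k_1},(x_{k_2},\ldots(x_{k_r},(x_j,x_i))\ldots))\in G,
\end{equation}
where $J\setminus\{i,j\}=\{k_1<\cdots<k_r\}$ and $r\ge0$.
\end{definition}

These are exactly the commutators of~\cite[Theorem~5.2(b)]{pa-ve19}. They belong to $N$, because $(x_j,x_i)\in N$ and $N$ is normal.

\section{Generators for the Cartesian subgroup of a graph product}\label{secgp}

\begin{theorem}\label{main}
For any $\sK$ and any groups $G_1,\ldots,G_m$, the commutators $c(x,i)$, indexed by the admissible pairs, have the following properties:
\begin{itemize}
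\item[(a)] they generate $N$;
\item[(b)] their images form a basis of a free abelian group, namely~$N/N'$.
\end{itemize}
In particular, they form a minimal generating set: none of them can be omitted, and $N$ has no generating set of smaller cardinality.
\end{theorem}

\begin{proof}
(a) Let $S\subset N$ be the subgroup generated by the $c(x,i)$. We prove that $N_J\subset S$ by induction on $|J|$; the case $J=[m]$ is the assertion. The group $N_\varnothing$ is trivial, so let $J\ne\varnothing$ and assume that
\begin{equation}\label{hyp}
  N_{J\setminus\{k\}}\subset S\quad\text{for all }k\in J.
\end{equation}
By an \emph{ordering} of $x\in A_J$ we mean a product in $G$ of the elements $x_k$, $k\in J$, each taken once, in any order.

\smallskip

\emph{Step 1: all orderings of $x$ lie in the same left coset of~$S$.}
If $v$ and $v'$ are orderings of $x$, then $v^{-1}v'\in N$. If $x_k=1$ for some $k\in J$, then $v^{-1}v'\in N_{J\setminus\{k\}}\subset S$, as required. So assume that $\supp x=J$.

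When $v$ and $v'$ both begin with $x_i$, this factor cancels, and $v^{-1}v'\in N_{J\setminus\{i\}}\subset S$. Thus the orderings beginning with $x_i$ lie in a single left coset~$P_i$. For distinct $i,j\in J$, let $w$ be a product of the remaining $x_k$ in any order. Since $(x_ix_jw)^{-1}x_jx_iw=(x_j,x_i)^w$, we have
\begin{equation}\label{crit}
  P_i=P_j\quad\Longleftrightarrow\quad(x_j,x_i)^w\in S.
\end{equation}
In particular, $P_i=P_j$ when $\{i,j\}$ is an edge, so $P_i$ depends only on the component of $\sK_J$ containing~$i$. It therefore suffices to prove that $P_i=P_j$ when $j=\max J$ and $(x,i)$ is admissible.

Put $u=(x_j,x_i)$ and $w_0=x_{k_r}\cdots x_{k_1}$, in the notation of~\eqref{nested}. Expand $c(x,i)$ from the inside out, applying $r$ times the rule $(a,h)=(h^a)^{-1}h$. The result is a product of $2^r$ factors $(u^w)^{\pm1}$, one for each word $w$ obtained from $w_0$ by deleting a set of letters. If $x_k$ is deleted, then $u^w\in N_{J\setminus\{k\}}\subset S$ by~\eqref{hyp}. The whole product $c(x,i)$ is also in~$S$. Hence the one remaining factor $(u^{w_0})^{\pm1}$ is in $S$, and $P_i=P_j$ by~\eqref{crit}.

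\smallskip

\emph{Step 2: $N_J\subset S$.}
Denote by $P(x)$ the coset containing the orderings of $x\in A_J$, so that $P(1)=S$. Let $a\in G_k$ with $k\in J$, and choose an ordering $x_kw$ of $x$ that begins with~$x_k$. Then $(ax_k)w$ is an ordering of $\pi(a)x$, whence
\[
  aP(x)=P(\pi(a)x).
\]
Applying this one letter at a time gives $gS=P(\pi(g))$ for every $g\in\langle G_k\colon k\in J\rangle$. For $g\in N_J$ we obtain $gS=P(1)=S$, that is, $g\in S$.

\medskip

(b) By (a), the images of the commutators generate $N/N'$. To prove their independence, we fix an admissible pair $(x,i)$ and construct a homomorphism $N\to\Z$ that takes the value $\pm1$ on $c(x,i)$ and $0$ on $c(y,p)$ for every other admissible pair~$(y,p)$.

Let $J=\supp x$, and let $C$ be the vertex set of the component of $\sK_J$ containing~$i$. Put $\eps_k=1$ for $k\in C$ and $\eps_k=0$ for $k\in[m]\setminus C$. Write $g\mapsto\bar g$ for the natural projection onto $A_J$, which kills the groups $G_k$ with $k\notin J$. The formula
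\[
  \rho(a)=\begin{pmatrix}\bar a&0\\ \eps_k(\bar a-1)&1\end{pmatrix},
  \qquad a\in G_k,
\]
defines a homomorphism from each $G_k$, and so from $G_1\star\cdots\star G_m$, to the invertible matrices over the group ring $\Z[A_J]$. The lower left entry $D(g)$ of $\rho(g)$ satisfies
\[
  D(gh)=D(g)\bar h+D(h).
\]
If $\bar g$ and $\bar h$ commute, then applying $D$ to $gh=hg\cdot(g,h)$ gives
\[
  D\bigl((g,h)\bigr)=D(gh)-D(hg)=D(g)(\bar h-1)-D(h)(\bar g-1).
\]
We need two special cases:
\begin{align}
  D\bigl((a,b)\bigr)&=(\eps_k-\eps_l)(1-\bar a)(1-\bar b)
  &&\text{for }a\in G_k,\ b\in G_l,\ k\ne l,\label{inner}\\
  D\bigl((g,h)\bigr)&=D(h)(1-\bar g)
  &&\text{for }\bar h=1.\label{outer}
\end{align}

If $\{k,l\}$ is an edge of $\sK$, then~\eqref{inner} vanishes. Indeed, either one of $k,l$ is outside $J$, and then $\bar a=1$ or $\bar b=1$, or both lie in one component of $\sK_J$, and then $\eps_k=\eps_l$. So $\rho$ respects the relations of $G$, and $D$ is well defined on~$G$. On $N$ the map $D$ is additive, since $\bar h=1$ for $h\in N$. Define a homomorphism $\phi\colon N\to\Z$ by letting $\phi(h)$ be the coefficient of $x\in A_J$ in~$D(h)$.

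Let $(y,p)$ be admissible and $q=\max\supp y$. The elements $\bar y_k$ commute with one another, so~\eqref{inner} and~\eqref{outer} give
\[
  D\bigl(c(y,p)\bigr)=(\eps_q-\eps_p)\prod_{k\in\supp y}(1-\bar y_k).
\]
The product is zero unless $\supp y\subset J$. In that case its terms are, up to sign, the elements obtained from $y$ by replacing some coordinates with~$1$. As $\supp x=J$, the element $x$ occurs among them only if $y=x$, and then with coefficient $(-1)^{|J|}$. Finally, for $y=x$ we have $q=\max J\notin C$, while $p\in C$ only if $p=i$. Thus $\phi(c(x,i))=\pm1$, and $\phi(c(y,p))=0$ for all $(y,p)\ne(x,i)$. This proves~(b).

The last assertion follows because any generating set of $N$ maps onto a generating set of the free abelian group~$N/N'$.
\end{proof}

\begin{remark}
The particular choice of indices in~\eqref{nested} is not essential. For each $x\ne1$ one may take any collection of pairs $\{i,j\}\subset\supp x$ that forms a tree on the set of components of $\sK_{\supp x}$, and list the outer entries of each commutator in any order. In~(a), the cosets $P_i$ then agree along the edges of the tree. In~(b), one takes for $C$ the union of the components on one side of the given edge of the tree.
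\end{remark}

\section{Specialisation to right-angled Artin groups}\label{secart}
Denote by $\raag_\sK$ the graph product over $\sK$ of the infinite cyclic groups $\langle g_1\rangle,\ldots,\langle g_m\rangle$.

\begin{theorem}[{\cite[Theorem~4.1]{pa-ve19}}]\label{artin}
The group $\raag'_\sK$ is minimally generated by the commutators
\begin{equation}\label{artcomm}
  (g_{k_1}^{n_{k_1}},(g_{k_2}^{n_{k_2}},\ldots
  (g_{k_r}^{n_{k_r}},(g_j^{n_j},g_i^{n_i}))\ldots)),\qquad r\ge0,
\end{equation}
in which the exponents are arbitrary nonzero integers, the indices are distinct and satisfy $k_1<\cdots<k_r<j$ and $i<j$, and $i$ is the least vertex of a component of $\sK_{\{k_1,\ldots,k_r,j,i\}}$ that does not contain~$j$.
\end{theorem}

\begin{proof}
Here $\pi\colon\raag_\sK\to\Z^m$ is the abelianisation, so $N=\raag'_\sK$. The commutators~\eqref{nested} take the form~\eqref{artcomm}, and Theorem~\ref{main} applies.
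\end{proof}

\begin{example}\

\textbf{1.} Let $\sK$ consist of the edge $\{1,2\}$ and the isolated vertex~$3$. With $x_k$ running through the nontrivial powers of $g_k$, the generators are
\[
  s=(x_3,x_1),\qquad t=(x_3,x_2),\qquad z=(x_2,(x_3,x_1)).
\]
The commutator $(x_1,t)$ is absent from the list. Comparing orderings as in Step~1, we find
\[
  x_3x_2x_1=x_3x_1x_2=x_1x_2x_3\cdot t\,s^{x_2},\qquad
  x_2x_3x_1=x_1x_2x_3\cdot s.
\]
Hence $t^{x_1}=s^{-1}t\,s^{x_2}$. Since $s^{x_2}=sz^{-1}$, this gives $(x_1,t)=z\cdot(s,t)$.

\smallskip

\textbf{2.} Let $\sK$ be the $4$-cycle with consecutive vertices $1,2,3,4$. Its only disconnected full subcomplexes are those on $\{1,3\}$ and $\{2,4\}$, so the generators are $(g_3^{n_3},g_1^{n_1})$ and $(g_4^{n_4},g_2^{n_2})$. Those of the first kind commute with those of the second, so this minimal generating set is not a free basis.
\end{example}

\section{A basis in the free case}\label{secfree}
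We use two classical facts, both of which can be found in~\cite[Chapter~I]{ly-sc77}. Every subgroup of a free group is free. A free group of finite rank $n$ cannot be generated by fewer than $n$ elements, and any $n$ elements that generate it form a basis.

\begin{theorem}\label{free}
If the Cartesian subgroup $N$ is free, then the commutators $c(x,i)$ form a basis of it. In particular, the commutator subgroup of the free group $F(g_1,\ldots,g_m)$ is freely generated by the commutators~\eqref{artcomm} with nonzero exponents and distinct indices satisfying $k_1<\cdots<k_r<j$ and $i<j$.
\end{theorem}

\begin{proof}
Any $n$ of the commutators generate a free subgroup of rank at most~$n$. By Theorem~\ref{main}(b), this subgroup maps onto $\Z^n$. Its rank is therefore $n$, and the chosen commutators form a basis of it. A relation involves only finitely many generators, so the commutators satisfy no nontrivial relation. By Theorem~\ref{main}(a), they generate~$N$.

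For the second statement, take $\sK$ without edges. Then $\raag_\sK=F(g_1,\ldots,g_m)$, its subgroup $N$ is free, and every component of every $\sK_J$ is a single vertex.
\end{proof}

For nontrivial vertex groups, it is known that $N$ is free precisely when the $1$-skeleton of $\sK$ is \emph{chordal}, that is, has no induced cycle of length at least four. This is due to Servatius, Droms and Servatius~\cite{s-d-s89} for right-angled Artin groups. The general case is~\cite[Theorem~3.2]{ho-re12} and~\cite[Theorem~4.3]{pa-ve16}, and it is quoted from the latter paper as~\cite[Theorem~5.2(a)]{pa-ve19}. None of the proofs above uses this criterion. Combined with Theorem~\ref{free}, it shows that the commutators $c(x,i)$ are a free basis of $N$ for every chordal graph.

\begin{thebibliography}{99}

\bibitem{b-b-c-g10}
A.~Bahri, M.~Bendersky, F.\,R.~Cohen and S.~Gitler.
\emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}.
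Adv. Math.~225 (2010), 1634--1668.

\bibitem{cai23}
L.~Cai.
\emph{On the graph products of simplicial groups and connected Hopf algebras}.
arXiv:2306.16625.

\bibitem{fox53}
R.\,H.~Fox.
\emph{Free differential calculus.~I. Derivation in the free group ring}.
Ann. of Math.~(2) 57 (1953), 547--560.

\bibitem{g-p-t-w16}
J.~Grbi\'c, T.~Panov, S.~Theriault and J.~Wu.
\emph{The homotopy types of moment-angle complexes for flag complexes}.
Trans. Amer. Math. Soc.~368 (2016), 6663--6682.

\bibitem{gu-ti09}
Ch.\,K.~Gupta and E.\,I.~Timoshenko.
\emph{Partially commutative metabelian groups: centralizers and elementary equivalence}.
Algebra and Logic~48 (2009), 173--192.

\bibitem{ho-re12}
D.\,F.~Holt and S.~Rees.
\emph{Generalising some results about right-angled Artin groups to graph products of groups}.
J.~Algebra~371 (2012), 94--104; arXiv:1110.2708.

\bibitem{ly-sc77}
R.\,C.~Lyndon and P.\,E.~Schupp.
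\emph{Combinatorial Group Theory}.
Springer, Berlin, 1977.

\bibitem{magn39}
W.~Magnus.
\emph{On a theorem of Marshall Hall}.
Ann. of Math.~(2) 40 (1939), 764--768.

\bibitem{pa-ve16}
T.~Panov and Ya.~Veryovkin.
\emph{Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups}.
Sb. Math.~207 (2016), 1582--1600; arXiv:1603.06902.

\bibitem{pa-ve19}
T.~Panov and Ya.~Veryovkin.
\emph{On the commutator subgroup of a right-angled Artin group}.
J.~Algebra~521 (2019), 284--298; arXiv:1702.00446.

\bibitem{po-ti21}
E.\,N.~Poroshenko and E.\,I.~Timoshenko.
\emph{Partially commutative groups and Lie algebras}.
Sib. \`Elektron. Mat. Izv.~18 (2021), 668--693.

\bibitem{s-d-s89}
H.~Servatius, C.~Droms and B.~Servatius.
\emph{Surface subgroups of graph groups}.
Proc. Amer. Math. Soc.~106 (1989), 573--578.

\bibitem{vyle24}
F.~Vylegzhanin.
\emph{Cartesian subgroups in graph products of groups}.
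arXiv:2412.19764.

\end{thebibliography}

\end{document}
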